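\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cycl}{\mathrm{Cycl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ar}{\mathcal{A}}

\begin{document}

\title[Non-geodesic majorization for graphs]{A non-geodesic majorization theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reshetnyak's majorization theorem, $\Cycl_4(\kappa)$ space, $\CAT(\kappa)$ space, the $\boxtimes$-inequalities, forbidden minor}
\subjclass[2020]{Primary 53C23; Secondary 51F99, 05C83}

\begin{abstract}
Toyoda proved that a closed polygon of length less than $2D_\kappa$ in a possibly non-geodesic $\Cycl_4(\kappa)$ space is majorized by a convex polygon in the model plane. We replace the polygon by an arbitrary finite graph, and ask for a configuration in a $\CAT(\kappa)$ space in which every edge keeps its length and no distance decreases. For $\kappa=0$, we prove that such a configuration always exists if and only if the graph has neither $K_{3,3}$ minus an edge nor the triangular prism as a minor. For every real $\kappa$, we prove that it exists for graphs without a $K_4$ minor whose cycles are shorter than $2D_\kappa$. In particular, a polygon is majorized by the union of the comparison triangles of any one of its triangulations.
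\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr} asked which metric spaces are isometric to subsets of $\CAT(\kappa)$ spaces. The simplest necessary condition is his four-point condition $\Cycl_4(\kappa)$. It is sufficient for geodesic spaces but not in general, and one would like to know how much of $\CAT(\kappa)$ geometry it retains. Toyoda \cite{T} showed that it retains Reshetnyak's majorization theorem \cite{R} for closed polygons. In this paper, we pass from polygons to finite graphs, and determine for $\kappa=0$ exactly which graphs can be majorized.

We write $(M_\kappa^2,d_\kappa)$ for the model plane of curvature $\kappa$, and $D_\kappa\in(0,\infty]$ for its diameter. Graphs are finite and simple.

\begin{definition}
A metric space $(X,d_X)$ is a \emph{$\Cycl_4(\kappa)$ space} if every closed polygon $xyzw$ in $X$ of length less than $2D_\kappa$ has a counterpart $x'y'z'w'$ in $M_\kappa^2$ whose four sides are no longer and whose two diagonals are no shorter.
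\end{definition}

\begin{theorem}[Toyoda \cite{T}]\label{toyoda-th}
Let $x_1\cdots x_n$ be a closed polygon of length less than $2D_\kappa$ in a $\Cycl_4(\kappa)$ space $X$, with consecutive vertices distinct. Then there is a possibly degenerate convex polygon $x_1'\cdots x_n'$ in $M_\kappa^2$ with the same side lengths such that $d_\kappa(x_i',x_j')\geq d_X(x_i,x_j)$ for all $i,j$.
\end{theorem}

By Reshetnyak's theorem, this statement is unchanged if the convex polygon is replaced by a polygon in an arbitrary $\CAT(\kappa)$ space. In that form it makes sense for every graph.

\begin{definition}
Let $G=(V,E)$ be a graph, and let $f:V\to X$ be a map into a metric space. A \emph{$\kappa$-majorant} of $f$ is a map $g$ from $V$ to a $\CAT(\kappa)$ space $Y$ such that
\[
d_Y(g(u),g(v))\geq d_X(f(u),f(v))
\]
for all $u,v\in V$, with equality whenever $uv\in E$. We call $G$ \emph{$\kappa$-majorizable} if a $\kappa$-majorant exists whenever $X$ is $\Cycl_4(\kappa)$ and $f$ sends every cycle of $G$ to a polygon of length less than $2D_\kappa$.
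\end{definition}

Thus Theorem \ref{toyoda-th} says that cycles are $\kappa$-majorizable. Toyoda's five-point theorem (\cite{T5}, see also \cite{LP5}) says that $K_5$ is $0$-majorizable, and an example of Lebedeva \cite[\S7.2]{AKP} shows that $K_6$ is not.

Let $K_{3,3}^-$ be $K_{3,3}$ with one edge deleted. The \emph{prism} is the graph formed by two disjoint triangles and a perfect matching between them. Our main result is the following.

\begin{theorem}\label{main-th}
A graph is $0$-majorizable if and only if it has neither $K_{3,3}^-$ nor the prism as a minor. Moreover, a graph with one of these minors is not $\kappa$-majorizable for any $\kappa\in\R$.
\end{theorem}

This class contains all series-parallel graphs, all wheels, and all graphs obtained by gluing wheels along edges of their rims in the pattern of a tree.

Our second result holds for every curvature bound. A \emph{$2$-tree} is a graph built from a triangle by repeatedly joining a new vertex to both ends of an edge.

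\begin{theorem}\label{tree-th}
For every $\kappa\in\R$, every graph without a $K_4$ minor is $\kappa$-majorizable. For a $2$-tree, a $\kappa$-majorant is obtained by filling each triangle of the graph with its comparison triangle in $M_\kappa^2$.
\end{theorem}

In particular, one can majorize an $n$-gon while preserving its sides together with any $n-3$ prescribed non-crossing diagonals. Applying Reshetnyak's theorem to the resulting disc gives back Theorem \ref{toyoda-th}. We do not decide here whether the full characterization in Theorem \ref{main-th} holds for $\kappa\neq0$.

\subsection{The $\boxtimes$-inequalities}
A metric space is $\Cycl_4(0)$ if and only if
\begin{multline}\label{boxtimes}
(1-t)(1-s)d_X(x,y)^2+t(1-s)d_X(y,z)^2+ts\,d_X(z,w)^2\\
+(1-t)s\,d_X(w,x)^2-t(1-t)d_X(x,z)^2-s(1-s)d_X(y,w)^2\geq0
\end{multline}
for all points $x,y,z,w$ and all $s,t\in[0,1]$; see \cite{Gr} and \cite{T}. In the plane, the left-hand side is the squared distance between $(1-t)x+tz$ and $(1-s)y+sw$.

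Subsets of $\CAT(0)$ spaces are characterized by linear inequalities in the squared distances \cite{ANN}. Lebedeva and Petrunin \cite{LPf} recently generated a complete list of these inequalities, and showed that embeddability is undecidable. Toyoda \cite{T6} found explicit inequalities on six points that do not follow from \eqref{boxtimes}. Theorem \ref{main-th} immediately gives a criterion in the opposite direction, which depends only on the signs of the coefficients.

\begin{corollary}
Suppose that $\sum_{i<j}a_{ij}d(x_i,x_j)^2\geq0$ holds in all $\CAT(0)$ spaces, and that the graph of the pairs with $a_{ij}>0$ has neither $K_{3,3}^-$ nor the prism as a minor. Then this inequality holds in every metric space that satisfies \eqref{boxtimes}.
\end{corollary}

Section \ref{obstruction-sec} shows that neither minor can be omitted. The inequality used there for $K_{3,3}^-$ is of the same kind as those in \cite{T6}.

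\subsection{Graph comparison}
Our definition is the $G(0)$ condition of \cite{T5} with equality required on the edges. Hence $\Cycl_4(0)$ implies the $G(0)$ condition for every $G$ without the two minors. A related condition with Hilbert space as the target was introduced in \cite{LPZ}, and the graphs for which it is vacuous were classified in \cite{LPg}.

\subsection{Outline of the proof of Theorem \ref{main-th}}
We first show that the union of two majorizing flat polygons along a common side is again majorizing. This extends a four-point lemma of \cite{T}, and it yields Theorem \ref{tree-th}. Together with a theorem of Dirac and the five-point theorem, it reduces Theorem \ref{main-th} to wheels. For a wheel, we fill the rim with a majorizing polygon and erect a cone over it. The cone has to be $\CAT(0)$ and to contain the polygon as a convex subset. We find a suitable polygon by solving an extremal problem.

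The use of expansive motions and of a maximum principle for piecewise affine functions follows Connelly, Demaine and Rote \cite{CDR}. Pyramids over a triangulation selected by flips appear in the work of Bobenko and Izmestiev \cite{BI}.

\subsection{Organization of the paper}
Section \ref{prelim-sec} collects the results that we quote, and Section \ref{polygon-sec} treats deformations of flat polygons. Section \ref{gluing-sec} contains the gluing argument. Sections \ref{supported-sec}--\ref{wheel-sec} deal with wheels. In Section \ref{proof-sec}, we prove Theorem \ref{tree-th} and the sufficiency in Theorem \ref{main-th}. The necessity is proved in Section \ref{obstruction-sec}.

\section{Preliminaries}\label{prelim-sec}

\subsection{Quoted results}
We use the following standard facts from \cite[Part II]{BH}. Gluing complete $\CAT(\kappa)$ spaces along closed convex subsets gives a $\CAT(\kappa)$ space (Reshetnyak's gluing theorem). A disc made of Euclidean triangles is $\CAT(0)$ if the angle around each interior vertex is at least $2\pi$. Local geodesics in a $\CAT(0)$ space are geodesics. An ultralimit of $\CAT(\kappa_i)$ spaces with $\kappa_i\to0$ is $\CAT(0)$. Every $\CAT(\kappa)$ space is $\Cycl_4(\kappa)$.

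\begin{lemma}[Toyoda {\cite[Lemma 1.13]{T}}]\label{four-lem}
Let $x,y,z,w$ be points of a $\Cycl_4(\kappa)$ space $X$. Let $x'y'z'w'$ be a closed polygon in $M_\kappa^2$ of length less than $2D_\kappa$, whose sides are at least as long as the corresponding sides of $xyzw$. If $d_\kappa(x',z')\leq d_X(x,z)$, then $d_X(y,w)\leq d_\kappa(y',p)+d_\kappa(p,w')$ for all $p\in[x',z']$.
\end{lemma}

\begin{theorem}[Toyoda \cite{T5}]\label{five-th}
Every $\Cycl_4(0)$ space with at most five points is isometric to a subset of a $\CAT(0)$ space.
\end{theorem}

A \emph{wheel} consists of a cycle of length $n\geq3$, the \emph{rim}, and a further vertex, the \emph{hub}, which is joined to every vertex of the rim by a \emph{spoke}.

\begin{theorem}[Dirac \cite{D}, see also \cite{DL}]\label{dirac-th}
A $3$-connected graph without a prism minor is a wheel, $K_5$, or $K_5$ minus an edge, or it contains $K_{3,3}$.
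\end{theorem}

\subsection{Strict spaces}
We call a finite metric space \emph{strict} if every sufficiently small perturbation of its distances is a $\Cycl_4(\kappa)$ metric. Distinct points of a strict space satisfy the strict triangle inequality. They also satisfy the conclusion of Lemma \ref{four-lem} with strict inequality, since $d_X(y,w)$ can be increased slightly.

\begin{lemma}\label{strict-lem}
Let $d$ be a $\Cycl_4(\kappa)$ pseudometric on a finite set $V$. For $a:V\to[0,\infty)$, set $d_a(x,y)=d(x,y)+a(x)+a(y)$ for $x\neq y$. Then $d_a$ is $\Cycl_4(\kappa)$. It is strict if $d$ is strict, or if $a$ is a sufficiently small positive constant.
\end{lemma}

\begin{proof}
For a polygon $xyzw$ of length less than $2D_\kappa$, glue the comparison triangles of $xyz$ and $xwz$ along $[x,z]$ to get a $\CAT(\kappa)$ space $Z$. The $\Cycl_4(\kappa)$ condition is equivalent to the inequalities
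\begin{equation}\label{two-two}
d(y,w)\leq d_Z(y,w).
\end{equation}
Indeed, they are necessary by Lemma \ref{four-lem}, and sufficient because $Z$ is $\Cycl_4(\kappa)$.

Suppose that $xyzw$ has $d_a$-length less than $2D_\kappa$. Attach to $Z$ at the four vertices segments with lengths given by $a$, and call their free ends $x',y',z',w'$. For $p\in[x',z']$, we have
\[
d_a(y,w)\leq d(y',p)+d(p,w')\leq d_\kappa(\bar y,\bar p)+d_\kappa(\bar p,\bar w),
\]
where bars denote points of the comparison triangles for $d_a$. This is \eqref{two-two} for $d_a$. Since $d\mapsto d_a$ is a translation, it preserves strictness.

Now let $a>0$. If $p$ is $x'$ or $z'$, the first inequality is strict. Otherwise the second is strict. In fact, a point $q\in(x',p)$ near $x'$ satisfies $d(y',q)=d(y',x')-d(x',q)<d_\kappa(\bar y,\bar q)$, and comparison for the triangle $y'qz'$ gives $d(y',p)<d_\kappa(\bar y,\bar p)$. The triangle inequalities for $d_a$ are also strict. For small constant $a$, no quadrilateral has length exactly $2D_\kappa$, so $d_a$ is strict.
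\end{proof}

\section{Flat polygons}\label{polygon-sec}

A \emph{flat polygon} is a disc $D$ of perimeter less than $2D_\kappa$ that is glued from non-degenerate triangles of $M_\kappa^2$, with all vertices on the boundary. It is $\CAT(\kappa)$. Its angle $\alpha_b$ at a vertex $b$ may be any positive number. We develop $D$ into $M_\kappa^2$, and use the same letter for a point and its image. For $\kappa>0$, the image lies in an open hemisphere because of the bound on the perimeter.

A geodesic in $D$ is \emph{straight} if it makes an angle of exactly $\pi$ at each vertex through which it passes. A \emph{chord} is a straight geodesic between two vertices. An \emph{edge} is a chord without inner vertices, so it is a side or a diagonal. A diagonal cuts $D$ into two flat polygons that are convex in $D$. Any family of non-crossing diagonals extends to a triangulation. The lengths $\ell_e$ of the diagonals of a triangulation are local coordinates on the space of flat polygons with given side lengths.

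Regard $M_\kappa^2\subset\R^3$ as a sphere, the plane at height $1$, or a hyperboloid, and call the restrictions of linear functions \emph{affine}. They satisfy $u''+\kappa u=0$ along geodesics. A continuous function on $D$ is \emph{PL convex} if it is affine on the triangles of some triangulation and satisfies $u''+\kappa u\geq0$ along straight geodesics.

For a diagonal $e$, let $\omega_e$ be an affine function that vanishes on $e$ and has unit gradient there. Let $\hat\omega_e$ be the PL convex function that equals $|\omega_e|$ near $e$ and is affine on each of the two parts of $D$.

\begin{lemma}\label{variation-lem}
The infinitesimal deformations of $D$ with fixed side lengths correspond, through $\varepsilon_x=d\alpha_x$, to the families $(\varepsilon_x)$ indexed by the vertices such that $\sum_x\varepsilon_xu(x)=0$ for all affine $u$. For every diagonal $e$,
\[
d\ell_e=\tfrac12\sum_x\varepsilon_x\hat\omega_e(x).
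\]
If $\kappa=0$, the area $\Ar$ satisfies $d\Ar=\frac12\sum_x\varepsilon_x|x|^2$.
\end{lemma}

\begin{proof}
Polygons near $D$ correspond to closed chains near its developed boundary. Changing the angle at $x$ rotates the subsequent part of the chain about $x$. The unit infinitesimal rotation about $x$ depends linearly and injectively on $x\in\R^3$. So the linearized closing condition is $\sum\varepsilon_xx=0$, and it is regular because the vertices span $\R^3$.

A rotation about $x$ of one end of $e$ changes $\ell_e$ at the rate $\pm\omega_e(x)$. Hence $d\ell_e=\sum\varepsilon_x\hat\omega_e(x)$, where the sum runs over either of the two boundary arcs cut off by $e$. Averaging gives the first formula.

Finally, let $\kappa=0$, and number the vertices counterclockwise with $x_0=x_n=0$. If $v_i=x_i-x_{i-1}$ rotates at the rate $\beta_i$, then differentiating $2\Ar=\sum_{i<l}\det(v_i,v_l)$ gives
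\[
2\,d\Ar=\sum_{i<l}(\beta_l-\beta_i)\langle v_i,v_l\rangle=\sum_l\beta_l\bigl(|x_l|^2-|x_{l-1}|^2\bigr).
\]
Since $\varepsilon_{x_l}=\beta_l-\beta_{l+1}$, the second formula follows.
\end{proof}

When $\kappa=0$, we parametrize the directions at a vertex $b$ by $\theta\in[0,\alpha_b]$. We write $\ee(\theta)$ for the corresponding unit vector of the plane, extended to all real $\theta$.

\begin{lemma}\label{expand-lem}
Let $\kappa=0$. Let $\phi\geq0$ be a nonzero continuous function on $\R$ that vanishes outside $[0,\alpha_b]$. Suppose that $\phi''+\phi=\sum_ik_i\delta_{\theta_i}$, where $k_i>0$ and $\theta_i$ is the direction of an edge $by_i$. Then
\[
\varepsilon_{y_i}=\frac{k_i}{|y_i-b|},\qquad\varepsilon_b=-\sum_i\varepsilon_{y_i},\qquad\varepsilon_x=0\ \text{ otherwise}
\]
defines a deformation with $d\Ar>0$ and $d\ell_e\geq0$ for all diagonals $e$.
\end{lemma}

\begin{proof}
Let $u$ be PL convex, and let $U(\theta)$ be its directional derivative at $b$. Then $U''+U\geq0$ on $(0,\alpha_b)$, so
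\[
\sum_x\varepsilon_xu(x)\geq\sum_ik_iU(\theta_i)=\int\phi\,(U''+U)\geq0,
\]
with equality for affine $u$. Now apply Lemma \ref{variation-lem}, taking $b$ as the origin in the formula for the area.
\end{proof}

\section{Gluing majorizing polygons}\label{gluing-sec}

Let the vertices of a flat polygon $D$ be labelled by points of a metric space $X$. An edge $vw$ is \emph{tight} if its length is $d_X(v,w)$. We call $D$ \emph{majorizing} if its sides are tight and $d_D(v,w)\geq d_X(v,w)$ for all vertices $v,w$.

In the next two statements, $X$ is strict and the labels are distinct. Then two vertices of a majorizing polygon with $d_D(v,w)=d_X(v,w)$ are joined by an edge, by the strict triangle inequality.

\begin{lemma}\label{compact-lem}
The majorizing polygons with a given cyclic sequence of labels form a compact set.
\end{lemma}

\begin{proof}
Take a sequence of them. We may assume that they admit the same combinatorial triangulations, and that the distances between vertices converge. The limits are positive. Call a triangle \emph{thin} if it degenerates in the limit. Choose a triangulation with the fewest thin triangles and, subject to that, with the least total limit length. It suffices to show that it has no thin triangle.

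Otherwise, let $jk$ be the longest side, in the limit, of any thin triangle $jmk$. It is a diagonal, since $d_X(j,m)+d_X(m,k)>d_X(j,k)$. The other triangle $jkz$ on it is either not thin, or thin with longest side $jk$. In both cases the quadrilateral $jmkz$ eventually has angles less than $\pi$ at $j$ and $k$, so we can replace $jk$ by $mz$. In the first case this removes a thin triangle. In the second it decreases the total limit length without increasing the number of thin triangles. Both contradict our choice.
\end{proof}

\begin{proposition}\label{gluing-prop}
Suppose that a tight diagonal $e$ cuts a flat polygon $D$ into two majorizing polygons. Then $d_D(v,w)>d_X(v,w)$ for all vertices $v,w$ separated by $e$.
\end{proposition}

In particular, $D$ is majorizing, and tight diagonals of a majorizing polygon never cross.

\begin{proof}
We use induction on the number of vertices. Suppose that the assertion fails for some cyclic sequence of labels. By Lemma \ref{compact-lem}, there is a counterexample $(D,e,v,w)$ with these labels for which $L=d_D(v,w)$ is least. If $[v,w]$ passed through a vertex $z$, minimality would give $L\geq d_X(v,z)+d_X(z,w)>d_X(v,w)$. So $vw$ is a diagonal.

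Let $\mathcal E$ consist of $e$ and the tight diagonals of the two parts. They do not cross, by the inductive hypothesis, so the differentials of their lengths are independent. By minimality,
\begin{equation}\label{lagrange}
dL=\sum_{e'\in\mathcal E}c_{e'}\,d\ell_{e'},\qquad c_{e'}\geq0\ \text{ for }e'\neq e.
\end{equation}
By Lemma \ref{variation-lem}, the sum $u$ of $\sum c_{e'}\hat\omega_{e'}$ and some affine function agrees with $\hat\omega_{vw}$ at all vertices. Thus $u(v)=u(w)=0$. Also $u$ is affine along $e$ and positive at its ends, so it is positive where $e$ crosses $vw$. Hence $u$ is not PL convex, that is, $c_e<0$.

Suppose that another $e'\in\mathcal E$ crosses $vw$. The two parts into which $e'$ cuts $D$ are majorizing by the inductive hypothesis, so $(D,e',v,w)$ is also a minimal counterexample. Its family of diagonals contains $\mathcal E$, so by independence it gives the same coefficients in \eqref{lagrange}. The preceding paragraph then yields $c_{e'}<0$, a contradiction.

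Write $e=ab$ and $\omega=\omega_{vw}$, with $\omega(a)>0$. Among the cells into which $\mathcal E$ cuts $D$, let $C$ be the one that contains $[v,w]$ from $v$ to $e$. The function $u$ is affine on $C$. Call a vertex of $C$ other than $v$ \emph{positive} or \emph{negative} according as it lies on the side of $vw$ containing $a$ or $b$. The positive vertices and $v$ lie on the line $u=\omega$, while the negative vertices and $v$ lie on the line $u=-\omega$. So each triangle in a triangulation of $C$ has both a positive and a negative vertex. It follows that every vertex other than $v$ is an end of an edge crossing $vw$, and hence that $\omega<0$ at the negative vertices.

Therefore $u-\omega\geq0$ on $C$, and this function vanishes on the boundary arc of $C$ from $v$ to $a$. This arc must be straight, so $d_\kappa(v,a)=d_D(v,a)\geq d_X(v,a)$. The same holds for $vb$, $wa$ and $wb$. The strict form of Lemma \ref{four-lem}, applied to the developed quadrilateral $avbw$, gives $d_X(v,w)<L$, a contradiction.
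\end{proof}

By induction, a flat polygon with a triangulation all of whose edges are tight is majorizing.

\emph{From here to the end of Section \ref{wheel-sec}, we assume that $\kappa=0$.} Fix a combinatorial triangulation. Then $d_D(v,w)^2$ is a concave homogeneous function of the squared edge lengths. Indeed, it is the infimum of the linear functions $\sum_i|p_i-p_{i-1}|^2/t_i$, where $t_i>0$, $\sum t_i=1$, and $p_0=v,p_1,\dots,p_m=w$ is a path whose inner points divide the successive diagonals between $v$ and $w$ in fixed ratios. The area is concave as well, being a sum of square roots of $2\times2$ Gram determinants. Comparing $D$ with the polygon in which the whole triangulation is tight, we obtain the following.

\begin{corollary}\label{linear-coro}
Let $X$ be strict, let $D$ be majorizing with distinct labels, and let $T$ be a triangulation of $D$. Consider the deformation with $d(\ell_{vw}^2)=d_X(v,w)^2-\ell_{vw}^2$ for all $vw\in T$. Then $d\Ar\geq-\Ar$, and $d(\ell_{vw}^2)\geq d_X(v,w)^2-\ell_{vw}^2$ for every edge $vw$ of $D$.
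\end{corollary}

Join every two points $x,y\in X$ by a segment of length $d_X(x,y)$, and call the resulting graph $K(X)$. The boundary of every majorizing polygon $D$, with repeated labels allowed, maps to $K(X)$. Let $\rho$ be the largest pseudometric on $K(X)$ for which all these maps are $1$-Lipschitz with respect to $d_D$.

\begin{corollary}\label{rho-coro}
If $X$ is strict, then $\rho(v,w)\geq d_X(v,w)$ for all $v,w\in X$.
\end{corollary}

\begin{proof}
We first note that two majorizing polygons glued along a common side form a majorizing polygon even if labels are repeated. Pull $d_X$ back to the set of vertices. Add $t>0$ to all squared distances, which gives a strict space by \eqref{boxtimes}. Add $t$ also to the squared edge lengths of a triangulation of each part. The parts remain majorizing by concavity and homogeneity, because distinct vertices of a polygon made of unit equilateral triangles are at distance at least $1$. Apply Proposition \ref{gluing-prop} and let $t\to0$.

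Now $\rho(v,w)$ is an infimum of lengths of chains of geodesics in majorizing polygons. By the triangle inequality, it suffices to treat chains whose junctions are not points of $X$. A geodesic with both ends on one side can be absorbed into a neighbouring polygon. After that, we glue consecutive polygons along the sides containing the junctions, and obtain one majorizing polygon that contains the chain.
\end{proof}

\section{Supported polygons}\label{supported-sec}

Let $X=\{o,x_1,\dots,x_n\}$ be strict, with $n\geq3$. Let $\mathcal D$ be the nonempty compact set of majorizing polygons labelled $x_1,\dots,x_n$. Put $r_x=d_X(o,x)$, and let $\Theta(r)$ be the sum of the comparison angles at $o$ of the $n$ triangles $ox_ix_{i+1}$, with indices taken modulo $n$.

We will vary $r$ while keeping the other distances fixed. The space remains strict if $r$ is replaced by $r+s$ or by $\sqrt{r^2+s}$ with $s\geq0$, by Lemma \ref{strict-lem} and \eqref{boxtimes}.

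\begin{definition}
A polygon $D\in\mathcal D$ is \emph{$r$-supported} if for each vertex $b$ there is $\vartheta_b\in\R$ with $[0,\alpha_b]\subset[\vartheta_b-\pi,\vartheta_b+\pi]$ such that the point $o_b=b+r_b\ee(\vartheta_b)$ satisfies
\begin{equation}\label{support}
|o_b-j|\leq r_j\qquad\text{for every edge }bj.
\end{equation}
\end{definition}

This is a closed condition on $(D,r)$. Since $r_j<r_b+|j-b|$, it implies that $[0,\alpha_b]\subset(\vartheta_b-\pi,\vartheta_b+\pi)$.

Given a triangulation of $D$, let $h$ be the continuous function with $h(b)=r_b^2/2$ at the vertices that has the form
\[
h(x)=\tfrac12|x-p_F|^2+c_F
\]
on each triangle $F$. Let $\Gamma_b(\theta)$ be the derivative of $h-\frac12|x-o_b|^2$ at $b$ in the direction $\theta$. For directions in $F$ it equals $\langle o_b-p_F,\ee(\theta)\rangle$. By \eqref{support}, $\Gamma_b\geq0$.

\begin{lemma}\label{h-lem}
Let $D$ be $r$-supported.
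\begin{enumerate}
\item For a suitable triangulation, $h-\frac12|x|^2$ is PL convex.
\item For this $h$, we have $h(x)\geq\frac12|x-o_b|^2$ whenever $[b,x]$ is straight.
\item If $\Theta(r)<2\pi$, then $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a triangulation that minimizes $\int_Dh$. Consider a diagonal $bm$ with adjacent triangles $bjm$ and $bmk$. If their union has angles less than $\pi$ at $b$ and $m$, a concave kink along $bm$ would let us lower the integral by replacing $bm$ with $jk$. Otherwise, say the angles $\gamma_1,\gamma_2$ of the two triangles at $b$ have sum at least $\pi$. Writing $\theta_j$ for the direction of $bj$, the jump of $\Gamma_b'$ at $\theta_m$ is
\[
\frac{\Gamma_b(\theta_j)}{\sin\gamma_1}+\frac{\Gamma_b(\theta_k)}{\sin\gamma_2}-\Gamma_b(\theta_m)(\cot\gamma_1+\cot\gamma_2)\geq0.
\]

(2) The difference is convex along $[b,x]$, and it vanishes at $b$ with nonnegative derivative.

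(3) Suppose that $h(z)\leq0$, and let $b$ be the first vertex on $[z,x_i]$. By (2), $z=o_b$, so $z$ is seen from $b$ in the direction $\vartheta_b$. All directions at $b$ make an angle less than $\pi$ with this one, so $b=x_i$. Thus $z$ is joined to each $x_i$ by a straight geodesic of length $r_{x_i}$. These geodesics cut $D$ into the comparison triangles of the triples $ox_ix_{i+1}$, and $\Theta(r)=2\pi$.
\end{proof}

We always take $h$ as in (1), so that $\Gamma_b''+\Gamma_b\geq0$. A \emph{crease} is a diagonal across which $h$ is not smooth. The creases cut $D$ into \emph{faces}, and $p_F,c_F$ make sense for a face $F$.

Suppose that $\Theta(r)<2\pi$. A chord $bj$ of length $\ell$ has $|r_b-r_j|<\ell$ because $D$ is majorizing, and $\ell<r_b+r_j$ by (1) and (3). Let $\psi_b(j)\in(0,\pi)$ be the angle opposite $r_j$ in the triangle with sides $r_b,r_j,\ell$. The inequality in \eqref{support} reads $|\theta_j-\vartheta_b|\leq\psi_b(j)$, and by (2) it holds for all chords. With $\Delta=r_b-r_j$, we have
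\[
\cos\psi_b(j)=\frac\Delta\ell+\frac{\ell^2-\Delta^2}{2r_b\ell}.
\]
So when $r$ is replaced by $r+s$, each $\psi_b(j)$ has positive derivative in $s$, and $\Theta$ decreases.

\section{Existence of supported polygons}\label{existence-sec}

The next lemma is the main step in our treatment of wheels.

\begin{lemma}\label{descent-lem}
Suppose that $\Theta(r)<2\pi$, and that some polygon is $(r+S)$-supported, where $S>0$. Then some polygon is $r$-supported.
\end{lemma}

\begin{proof}
\textsc{Step 1}: \emph{An extremal polygon.}
By strictness and compactness, there is $s_0>0$ such that for all $s\in[0,S+1]$ the space $X$ remains $\Cycl_4(0)$ when the squared distances from $o$ are replaced by
\begin{equation}\label{target}
(r_x+s)^2-2s_0(r_x+s).
\end{equation}
Choose $\lambda>0$ with $\lambda\Ar<\min\{1,s_0\}$ on $\mathcal D$. Maximize $\lambda\Ar(D)-s$ over the pairs $(D,s)$ such that $s\geq0$ and $D$ is $(r+s)$-supported. The maximum is attained, and with $s\leq S+1$. We assume that $s>0$ and derive a contradiction. From now on we write $r$ for $r+s$.

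For chords $bj$ and $bk$ of $D$, put $\tau=(j,b,k)$ and
\[
g_\tau=\psi_b(j)+\psi_b(k)-(\theta_k-\theta_j).
\]
Computed from the developed vertices, $g_\tau$ is a smooth function near $(D,s)$, and it is nonnegative at $(D,s)$. Every edge of a nearby polygon comes from a chord of $D$. So a nearby pair is a competitor provided that no tight diagonal gets shorter and all $g_\tau$ are nonnegative. Indeed, the intervals $[\theta_j-\psi_b(j),\theta_j+\psi_b(j)]$ then meet pairwise, and hence have a common point.

The tight diagonals do not cross, and $\partial g_\tau/\partial s>0$, so some tangent vector strictly increases all these constraints. The Kuhn--Tucker theorem therefore gives
\begin{equation}\label{kkt}
\lambda\,d\Ar-ds+\sum_e\mu_e\,d\ell_e+\sum_\tau\sigma_\tau\,dg_\tau=0,\qquad\mu_e,\sigma_\tau\geq0.
\end{equation}
Here $e$ runs over the tight diagonals, and $\tau$ over the \emph{active} triples, those with $g_\tau=0$.

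\smallskip
\textsc{Step 2}: \emph{Active triples.}
Let $\tau=(j,b,k)$ be active, and put $p=o_b$. Then $\theta_j<\vartheta_b<\theta_k$, $|j-p|=r_j$ and $|k-p|=r_k$. By Lemma \ref{h-lem}, $h=\frac12|x-p|^2$ on both chords. So no crease crosses them, and no crease enters the straight angle at an inner vertex of either chord. The side of each chord on which $p$ lies is its \emph{inner} side. The vertices $j,b,k$ cut $\partial D$ into the \emph{outer arcs} $bj$ and $bk$ and the \emph{middle arc} $jk$.

We need two formulas for $dg_\tau$. Put $\eta_x=\langle x-p,dx\rangle-r_x\,dr_x$. The apex of the triangle with base $bj$ and sides $r_b,r_j$ starts at $p$, and its velocity $v$ satisfies $\langle b-p,v\rangle=\eta_b$ and $\langle j-p,v\rangle=\eta_j$. The same holds for $k$, and $g_\tau$ is the signed angle at $b$ between the two apexes. Solving for the velocities gives
\begin{equation}\label{dg1}
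dg_\tau=c_b\eta_b-c_j\eta_j-c_k\eta_k,
\end{equation}
where $c_j=|\det(j-p,b-p)|^{-1}$, $c_k=|\det(k-p,b-p)|^{-1}$, and $c_b$ is determined by $c_b(b-p)=c_j(j-p)+c_k(k-p)$.

Let $A_j$ be the affine function with $A_j(p)=A_j(j)=0$ and $A_j(b)=1$, and define $A_k$ likewise. Let $V_\tau$ be $A_j$ on the outer arc $bj$, $A_k$ on the outer arc $bk$, and $0$ on the middle arc. Opening the angle at an inner vertex $x$ of the arc $bj$ rotates $j$ about $x$ relative to $b$ and $k$. By \eqref{dg1}, this changes $g_\tau$ at the rate $-A_j(x)$. Adding the contributions of $b$ and of the other outer arc, we obtain
\begin{equation}\label{dg2}
dg_\tau=-\sum_x\varepsilon_xV_\tau(x)\qquad\text{when }ds=0.
\end{equation}

Suppose that an inner vertex $m$ of the chord $bj$ lies on the outer arc. Then the straight angle at $m$ is on the inner side, so $b$ and $j$ form an active triple at $m$ with $o_m=p$. By \eqref{dg1}, $dg_\tau$ is a positive combination of the differentials of this triple and of $(m,b,k)$. Repeating this, we may assume that for every $\tau$ occurring in \eqref{kkt}, the inner vertices of the chords lie on the middle arc.

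The outer side of such a chord then either lies outside $D$ or borders a single face $F$. In the latter case, since $\Gamma_b\geq0$,
\begin{equation}\label{outer}
p_F-p\ \text{ is zero, or is normal to the chord and points to its inner side.}
\end{equation}

We call the middle vertex $b$ of an active triple \emph{upper} if $\Gamma_b(\vartheta_b)=0$, and \emph{wide} otherwise. If $b$ is upper, then $\Gamma_b$ vanishes on $[\theta_j,\theta_k]$, since it is nonnegative and satisfies $\Gamma_b''+\Gamma_b\geq0$. So this angle lies in one face, on which $h=\frac12|x-p|^2$. Moreover, if $\tau$ occurs in \eqref{kkt}, its chords are edges. Otherwise, let $m$ be the first inner vertex of one of them. Its straight angle is on the outer side, which forces $o_m$ to be the mirror image of $p$ in the chord. Then Lemma \ref{h-lem}(2) fails for $m$ at points on the inner side of $bm$.

\smallskip
\textsc{Step 3}: \emph{There is no wide vertex.}
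Let $\sigma(y)$ be the sum of the $\sigma_\tau$ with middle vertex $y$. Suppose that wide vertices exist, and choose one, $b$, with $\sigma(b)$ largest. Let $\phi$ equal $\Gamma_b$ on the component of $\{\Gamma_b>0\}$ containing $\vartheta_b$, and $0$ elsewhere. Lemma \ref{expand-lem} applies to $\phi$, and each edge $by_i$ is a crease or a side. We evaluate \eqref{kkt} on the resulting deformation, with $ds=0$.

If $\tau$ has middle vertex $b$, then all $y_i$ lie on its middle arc, and \eqref{dg2} gives $dg_\tau=\sum_i\varepsilon_{y_i}$. Now let $\tau=(j,y,k)$ with $y\neq b$, and put $p=o_y$. We claim that
\begin{equation}\label{claim}
dg_\tau\geq-\varepsilon_y\ \text{ if $y$ is wide},\qquad dg_\tau\geq0\ \text{ if $y$ is upper}.
\end{equation}
The edges $by_i$ do not cross the chords of $\tau$. By the symmetry between $j$ and $k$, there are three cases.

\textsc{Case 1}: \emph{$b$ is an inner vertex of the middle arc.}
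Each $y_i$ lies on the middle arc or equals $y$, so $dg_\tau=-\varepsilon_y$. If $y$ is upper, no crease starts between its two chords, and $\varepsilon_y=0$.

\textsc{Case 2}: \emph{$b$ is an inner vertex of the outer arc $yj$.}
Each $y_i$ lies on that arc or on the chord $yj$. So $V_\tau-A_j$ is zero at $b$ and nonpositive at each $y_i$. Since $\sum\varepsilon_xA_j(x)=0$, we get $dg_\tau\geq0$.

\textsc{Case 3}: \emph{$b=j$.}
We have $V_\tau(y_i)=A_j(y_i)$ if $by_i$ lies on the outer side of the chord $by$ or if $y_i=y$, and $V_\tau(y_i)=0$ otherwise. Write $\phi(\theta)=\langle v,\ee(\theta)\rangle$ for directions just on the outer side of the chord. Integration by parts over that side gives
\[
\sum_{by_i\text{ on the outer side}}\varepsilon_{y_i}A_j(y_i)=c_j\langle v,p-b\rangle.
\]
Either $v=0$, or $v=o_b-p_F$ with $F$ as in \eqref{outer}. In the latter case,
\[
\langle p_F-b,p-b\rangle\geq r_b^2\geq\langle o_b-b,p-b\rangle.
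\]
So the sum is nonpositive, and $dg_\tau\geq-\varepsilon_y$. If $y$ is upper, then $by$ is an edge, and the face on its inner side has $p_F=p$. The same computation, with $v$ taken just on the inner side, includes the term $\varepsilon_y$ and gives $dg_\tau\geq0$.

This proves \eqref{claim}. Consequently,
\[
\sum_\tau\sigma_\tau\,dg_\tau\geq\sigma(b)\sum_i\varepsilon_{y_i}-\sum_{y_i\text{ wide}}\sigma(y_i)\varepsilon_{y_i}\geq0.
\]
Since $d\Ar>0$ and $d\ell_e\geq0$, this contradicts \eqref{kkt}.

\smallskip
\textsc{Step 4}: \emph{The faces that carry active triples.}
Each triple in \eqref{kkt} now lies in a face $F$ on which $h=\frac12|x-p|^2$. Fix such a face. Its developed image avoids $p$, because $h>0$.

If the angle of $F$ at a vertex $y$ is at least $\pi$, then $o_y=p$. For an angle greater than $\pi$, this follows from $\Gamma_y=\langle o_y-p,\ee\rangle\geq0$. For an angle equal to $\pi$, the two sides of $F$ at $y$ form an active triple, and $y$ is upper by Step 3. Two directions of $F$ at $y$ that make an angle at least $\pi$ therefore lie strictly on opposite sides of the direction $\vartheta_y$ to $p$.

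It follows that the polar angle about $p$ is constant or strictly monotone along each geodesic of $F$. So its level sets are radial segments, and $F$ lies between two chains that are graphs over the polar angle. We call the one nearer to $p$ the \emph{lower} chain, and the other the \emph{upper} chain. No two vertices have the same polar angle, since $|r_j-r_k|<d_D(j,k)$. The angles at the inner vertices of the lower chain are less than $\pi$, since the direction to $p$ does not enter $F$ there. Along this chain, $w=1/|x-p|$ is thus a positive function of the polar angle with $w''+w\leq0$. Hence $F$ subtends an angle less than $\pi$ at $p$.

Choose coordinates $(z_1,z_2)$ with $p=0$ and $z_2>0$ on $F$. We pass to the projective coordinates $\xi=z_1/z_2$ and $\zeta=-1/z_2$, and divide all functions on $F$ by $z_2$. This preserves segments, affine functions, and convexity along segments. The rays from $p$ become vertical lines, and the lower chain becomes a graph that is strictly convex at its vertices.

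For vertices $j,b,k$ of $F$ with $\xi_b$ between $\xi_j$ and $\xi_k$, define the \emph{tent} $M_{jbk}$ with \emph{base} $jk$. It is the continuous function of $\xi$ that vanishes outside the interval between $\xi_j$ and $\xi_k$, equals $1/z_2(b)$ at $\xi_b$, and is affine on the two intervals in between. For a piecewise affine function $M$ of $\xi$ whose slope jumps by $J_x$ at $\xi_x$, put
\[
\Lambda(M)=-\sum_xJ_x\,\eta_x/z_2(x).
\]
Then $\Lambda$ is linear, and $\Lambda(M_{jbk})$ is the right-hand side of \eqref{dg1}. So the triples in $F$ contribute $\Lambda(M)$ to \eqref{kkt}, where $M=\sum_{\tau\subset F}\sigma_\tau M_\tau\geq0$.

By \eqref{kkt}, \eqref{dg2} and Lemma \ref{variation-lem}, the functions $\frac\lambda2|x|^2+\frac12\sum\mu_e\hat\omega_e$ and $\sum\sigma_\tau V_\tau$ differ on the vertices by an affine function. If $\tau$ lies in another face, $V_\tau$ is affine on the vertices of $F$. Hence there is a function $u$ on $F$, convex along segments, that equals $\sum_{\tau\subset F}\sigma_\tau V_\tau/z_2$ at the vertices. Let $U^+(\xi)$ and $U^-(\xi)$ interpolate its values linearly along the upper and the lower chain. Then
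\begin{equation}\label{UM}
U^-\text{ is concave},\qquad U^+-U^-=M.
\end{equation}
It suffices to check this for one triple with $\xi_j<\xi_b<\xi_k$, on $\xi\leq\xi_b$. The function $a=A_j/z_2$ is affine in $\xi$ and vanishes at $\xi_j$. The pair $(U^+,U^-)$ is $(\max\{a,0\},0)$ if $j$ is on the upper chain, and $(a,\min\{a,0\})$ if $j$ is on the lower chain, as required.

\smallskip
\textsc{Step 5}: \emph{Uncrossing.}
We claim that $M$ is a nonnegative combination of tents $M_{jbk}$ such that $jb$, $bk$ and $jk$ are edges in $F$, the vertex $b$ lies strictly above $jk$, and no two bases cross.

We prove this for every polygon $P\subset F$ bounded by a part of the lower chain and by a chain of edges that is a graph above it, provided that $M_P=U^+-U^-\geq0$. Here $U^+$ interpolates $u$ along the upper chain of $P$. We use induction on the number of inner vertices of that chain.

Suppose that $M_P\neq0$. Since $U^-$ is concave, the leftmost maximum point of $M_P$ comes from an inner vertex $b$ of the upper chain at which $U^+$ has a strictly concave kink. Let $a$ and $c$ be its left and right neighbours on that chain.

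The angle of $P$ at $b$ is less than $\pi$. To see this, let $\mathbf a=(-1,s_a)$ and $\mathbf c=(1,s_c)$ point from $b$ to $a$ and $c$, let $\mathbf d=(0,-1)$, and let $\partial$ denote the directional derivative of $u$ at $b$. We have $u\leq U^-$ on the lower chain and $M_P(\xi_b)>0$, so $\partial(\mathbf d)<0$. If the angle were at least $\pi$, then $s_a+s_c\geq0$, and convexity would give
\[
0\leq\partial(\mathbf a)+\partial(-\mathbf a)\leq\partial(\mathbf a)+\partial(\mathbf c)+(s_a+s_c)\partial(\mathbf d)\leq\partial(\mathbf a)+\partial(\mathbf c).
\]
But the last sum is at most the jump of the slope of $U^+$ at $\xi_b$, which is negative.

On $[\xi_a,\xi_c]$, let $W$ be the least concave function that is at least $U^-$ and equals $U^+$ at both ends. Then $W\leq U^+$. The kinks of $W$ come from lower vertices $j_1,\dots,j_m$, where $m\geq0$, and $W=U^-$ between $j_1$ and $j_m$. The polygon $Q=aj_1\cdots j_mcb$ is strictly convex and lies in $P$. Its sides and diagonals are edges, because the lower chain is strictly convex.

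The function $N=U^+-W$ is nonnegative, vanishes at $\xi_a$ and $\xi_c$, and is convex on each side of $\xi_b$. On each side, it is therefore a nonnegative combination of half-tents that start at vertices of $Q$. Matching the left and right halves in order of distance from $\xi_b$, we write $N$ as a nonnegative combination of tents with apex $b$ and nested bases. These bases lie in $Q$ and do not cross.

Extend $N$ by zero. Then $M_P-N$ is the sum of the functions $M_{P'}$ over the at most two polygons $P'$ that are cut off by $ac$ if $m=0$, or by $aj_1$ and $j_mc$ if $m\geq1$. They do not overlap $Q$, and the inductive hypothesis applies to them. This proves the claim.

\smallskip
\textsc{Step 6}: \emph{Conclusion.}
Let $T$ be a triangulation of $D$ that contains the bases obtained in Step 5 for all the faces. Consider the deformation of Corollary \ref{linear-coro}, together with $ds=-s_0$.

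For each tent $M_{jbk}$ obtained, the segments $[p,b]$ and $[j,k]$ cross. Let $B$ be the left-hand side of \eqref{boxtimes} for $(o,j,b,k)$, with the parameters of this crossing. We regard it as a linear form in $r_j^2,r_b^2,r_k^2,\ell_{jb}^2,\ell_{bk}^2,\ell_{jk}^2$. It vanishes at $(D,s)$. If $r_x^2$ is replaced by $|x-p|^2$, it is nonnegative and so has zero differential. Since $d(r_x^2)=d|x-p|^2-2\eta_x$, it follows that $dB$ is a positive multiple of $\Lambda(M_{jbk})$.

Add to each of the six variables its derivative. This turns the $r_x^2$ into the numbers \eqref{target}, and $\ell_{jk}^2$ into $d_X(j,k)^2$. By Corollary \ref{linear-coro}, it turns $\ell_{jb}^2$ and $\ell_{bk}^2$, whose coefficients are positive, into at least $d_X(j,b)^2$ and $d_X(b,k)^2$. By the choice of $s_0$, we get $dB\geq0$.

Therefore $\sum\sigma_\tau\,dg_\tau\geq0$. Corollary \ref{linear-coro} also gives $d\ell_e\geq0$ for tight $e$, and $d\Ar\geq-\Ar$. So the left-hand side of \eqref{kkt} is at least $s_0-\lambda\Ar>0$, a contradiction.
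\end{proof}

\begin{proposition}\label{existence-prop}
If $\Theta(r)<2\pi$, there is an $r$-supported polygon for which all the inequalities \eqref{support} are strict.
\end{proposition}

\begin{proof}
A polygon of greatest area in $\mathcal D$ has all angles less than $\pi$. Indeed, it satisfies $d\Ar+\sum\mu_e\,d\ell_e=0$ with $\mu_e\geq0$. If $\alpha_b\geq\pi$, take the function equal to $\sin\theta$ on $[0,\pi]$ and to $0$ elsewhere. Interpolate it by solutions of $\phi''+\phi=0$ between the directions of the edges of a triangulation at $b$. Lemma \ref{expand-lem} then gives a contradiction.

Let $L$ be the perimeter, and put $r^t=\sqrt{r^2+t}+L$. A side of length $\ell$ contributes at most $\pi\ell/(2L)$ to $\Theta(r^t)$, so $\Theta(r^t)<2\pi$. Let $I$ be the set of $t\geq0$ for which an $r^t$-supported polygon exists. It is closed. It contains all large $t$, since all $\psi_b(j)$ tend to $\pi/2$ and we can use the polygon above. It is also open. For if $D$ is $r^t$-supported, then \eqref{support} is strict for $r^t+1$, so $D$ is $(r^{t'}+1)$-supported for $t'$ near $t$, and Lemma \ref{descent-lem} applies.

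Thus $0\in I$, and Lemma \ref{descent-lem} gives an $r$-supported polygon. To make \eqref{support} strict, apply this result to $r-s$ for a small $s>0$.
\end{proof}

\section{Majorization of wheels}\label{wheel-sec}

Consider the wheel in $K(X)$ with hub $o$ and rim $x_1\cdots x_n$. In order to glue other spaces to it, we have to control the distances between inner points of its edges as well.

\begin{proposition}\label{wheel-prop}
The wheel maps to a compact $\CAT(0)$ space $Y$, isometrically on each edge, so that $d_Y\geq\rho$ on the union of the rim and the hub. If $n=3$, then also $d_Y\geq\rho$ on the union of any two adjacent edges.
\end{proposition}

\begin{proof}
If $\Theta(r)\geq2\pi$, glue the comparison triangles of the triples $ox_ix_{i+1}$ cyclically around $o$. The result is $\CAT(0)$. Each triangle is a majorizing polygon, so $d_Y\geq\rho$ on the whole wheel.

Suppose that $\Theta(r)<2\pi$. Take $D$ from Proposition \ref{existence-prop}, so that $\Gamma_b>0$ for all $b$, and triangulate it as in Lemma \ref{h-lem}. For an edge $jk$, let $ojk$ denote the triangle with sides $r_j,r_k,|j-k|$.

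\smallskip
\textsc{Step 1}: \emph{The pieces of $Y$.}
For a triangle $F$ with $c_F>0$, take the tetrahedron with base $F$ and apex $o$ at height $\sqrt{2c_F}$ over $p_F$. Its lateral faces are the triangles $ojk$.

Call $F$ \emph{steep} if $c_F\leq0$. Then $p_F$ lies on the line of no side $jk$, since $ojk$ is non-degenerate. Call a side a \emph{front} side if its line separates $F$ from $p_F$, and a \emph{back} side otherwise. There is at least one back side. If two back sides met at $b$, the direction from $b$ to $p_F$ would lie in $F$, and there $\Gamma_b\leq r_b-|p_F-b|\leq0$. So there is exactly one.

If the back side is shared with a triangle $F'$, convexity puts $p_{F'}$ on the same side of its line as $p_F$, and at least as far from it. Then $F'$ is steep, with this edge as a front side. Crossing back sides repeatedly, we thus arrive at a side of $D$. The steep triangles that lead to a given side form a polygon $N$, all of whose other sides are front sides. Attach $ojk$ to each of these front sides $jk$, and glue consecutive triangles along their common spokes. This gives a disc $\hat N$.

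We check that $\hat N$ is $\CAT(0)$. Let $bj$ and $bk$ be front sides of $N$ that meet at an angle $\gamma$, and write $\psi_j=\psi_b(j)$ and $\psi_k=\psi_b(k)$. We need $\gamma+\psi_j+\psi_k\geq2\pi$. If $\gamma\geq\pi$, this follows from $\psi_j+\psi_k\geq\gamma$.

Let $\gamma<\pi$, say $\theta_k=\theta_j+\gamma$, and let $H(\theta)$ be the directional derivative of $h$ at $b$. Then $H(\theta_j)=-r_b\cos\psi_j$. Also $H'(\theta_j+)\geq r_b\sin\psi_j$, because $bj$ is a front side of a steep triangle. As $H''+H\geq0$, we obtain $\cos\psi_k\leq\cos(\psi_j+\gamma)$, and symmetrically $\cos\psi_j\leq\cos(\psi_k+\gamma)$. These cannot both hold if $\psi_j+\gamma$ and $\psi_k+\gamma$ are both less than $\pi$. If, say, $\psi_j+\gamma\geq\pi$, the first one gives $\psi_k\geq2\pi-\psi_j-\gamma$.

The triangles $ojk$ are convex in $\hat N$, since their segments are local geodesics. Glue the tetrahedra and the discs $\hat N$ along the triangles $ojk$ over the diagonals that separate them. The pattern is a tree, so the result $Y$ is $\CAT(0)$. It contains $D$, and $d_Y(o,x)=r_x$ for every vertex $x$.

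\smallskip
\textsc{Step 2}: \emph{$D$ is convex in $Y$.}
We show that geodesics of $D$ are local geodesics of $Y$. At a crossing of a diagonal between two pieces, we need the two dihedral angles $\delta,\delta'$ to have sum at least $\pi$. A disc $\hat N$ contributes $\pi$. For two tetrahedra, convexity of $h$ across the diagonal says exactly that $\cos\delta+\cos\delta'\leq0$.

Now consider the space of directions of $Y$ at a vertex $b$. It consists of the base arc $[0,\alpha_b]$ and of radial arcs from the direction $O$ of $o$ to some of the points $\theta$ of the base. These arcs are isolated or sweep out spherical triangles. Their lengths $\psi(\theta)$ satisfy $-r_b\cos\psi(\theta)=H(\theta)$, so $\Gamma_b\geq0$ gives $\psi(\theta)\geq|\theta-\vartheta_b|$.

It suffices to show that a shortest path of length less than $\pi$, which meets the base only in its ends $\theta$ and $\theta'$, has length at least $|\theta-\theta'|$. If it passes through $O$, its length is at least $\psi(\theta)+\psi(\theta')\geq|\theta-\theta'|$. Otherwise it is a great circle arc in a fan of spherical triangles, and it subtends an angle less than $\pi$ at $O$. Regard the cotangent $w$ of the radial coordinate as a function of the angle at $O$. Then $w''+w=0$ along the path, while $w''+w\leq0$ along the base, because $\delta+\delta'\geq\pi$. So the base is at least as close to $O$ as the path is, which is impossible.

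\smallskip
\textsc{Step 3}: \emph{The distances.}
By Step 2, $d_Y=d_D\geq\rho$ on the rim, and $d_Y\geq d_X$ on $X$. Let $q$ lie on a side of $D$. If the triangle over this side is part of $Y$, it is convex in $Y$, and $d_Y(o,q)\geq\rho(o,q)$.

Otherwise $q$ lies on the back side of some $N$. The geodesic from $o$ to $q$ crosses a triangle $ojk$ over a front side and then stays in $N$. Let $D'$ be the union of $ojk$ and the part of $D$ bounded by $jk$ that contains $N$. It is a flat polygon with tight sides. It is majorizing, because it has a $1$-Lipschitz map to $Y$. Hence $d_Y(o,q)\geq d_{D'}(o,q)\geq\rho(o,q)$.

Finally, let $n=3$. Then $Y$ is either a union of three comparison triangles or a tetrahedron. In the first case $d_Y\geq\rho$ on all edges. In the second, any two adjacent edges lie in a face, which is a comparison triangle.
\end{proof}

\section{Proofs of Theorem \ref{tree-th} and the sufficiency in Theorem \ref{main-th}}\label{proof-sec}

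Majorants of the blocks of a graph can be glued at the cut vertices, and majorants of its components can be joined by long segments. So it suffices to treat a $2$-connected graph $G=(V,E)$.

If $\{u,v\}$ separates $G$, add the edge $uv$ if it is absent, and split the graph into two $2$-connected graphs that share this edge. Repeating this, we obtain a graph $G^+\supset G$ on $V$. It is glued, in the pattern of a tree, from \emph{pieces} that are triangles or $3$-connected graphs, along \emph{shared} edges. We note two properties.

\begin{enumerate}
\item[(a)] Each piece, with all of its shared edges subdivided, is a minor of $G$. Indeed, by $2$-connectivity, the part of $G$ attached along a shared edge contains a path with an inner vertex between the ends of this edge.
\item[(b)] If all cycles of $G$ have length less than $2D_\kappa$ under $f$, then so do those of $G^+$. Indeed, a cycle through a newly added edge $uv$ lies on one side of $\{u,v\}$, and $uv$ can be replaced by a path on the other side.
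\end{enumerate}

\begin{proof}[Proof of Theorem \ref{tree-th}]
Every $3$-connected graph has a $K_4$ minor. So if $G$ has none, then $G^+$ is a $2$-tree by (a), and by (b) we may assume that $G=G^+$.

The union $Y$ of the comparison triangles is $\CAT(\kappa)$ by Reshetnyak's gluing theorem. Any two vertices $v,w$ lie in a chain of triangles that forms a triangulated polygon, convex in $Y$ and bounded by a cycle of $G$. Replace the pseudometric $d=f^*d_X$ by the strict metric $d_a$ of Lemma \ref{strict-lem}, with a small constant $a>0$. The chain becomes a flat polygon with a tight triangulation, which is majorizing by Proposition \ref{gluing-prop}. Letting $a\to0$, we obtain $d_Y(v,w)\geq d(v,w)$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main-th}]
Suppose that $G$ has neither of the two minors. By Lemma \ref{strict-lem} and passage to an ultralimit, we may assume that $X=V$ is strict and that $f$ is the identity.

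Observe that $K_{3,3}^-$ is $K_4$ with two disjoint edges subdivided. By (a) and Theorem \ref{dirac-th}, each piece is a triangle, a wheel, $K_5$, or $K_5$ minus an edge.

In the last two graphs, every edge is an edge of a subdivision of $K_4$ in which the opposite edge is subdivided. By (a), such a piece has no shared edge. Then $G$ has five vertices, and Theorem \ref{five-th} applies.

Each spoke $ox_1$ of a wheel with $n\geq4$ has the same property: use the vertices $o,x_1,x_2,x_n$ and the path $x_2x_3\cdots x_n$. So such a wheel shares only edges of its rim. Finally, the shared edges of a piece $K_4$ are pairwise adjacent.

For each piece, take the comparison triangle or the space given by Proposition \ref{wheel-prop}. In this space, the distances between points that are vertices or lie on shared edges are at least $\rho$. Here we use that $\rho$ can only decrease when the piece is enlarged to $X$. Glue these spaces along the shared edges to obtain a $\CAT(0)$ space $Y$. Every edge of $G$ has the correct length. A geodesic between $v,w\in V$ passes from piece to piece through shared edges, so $d_Y(v,w)\geq\rho(v,w)\geq d_X(v,w)$ by Corollary \ref{rho-coro}.
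\end{proof}

\section{Proof of the necessity in Theorem \ref{main-th}}\label{obstruction-sec}

In this section, $[xy]$ denotes a squared distance. For six points $v,P,Q,w,S,R$, put
\begin{align*}
E_1={}&2\bigl([vP]+[vR]+[wQ]+[wS]\bigr)+[PQ]+[PS]+[RQ]+[RS]\\
&-2[PR]-2[QS]-\tfrac43[vw],\\
E_2={}&E_1+[vQ]+[Qw]+[wR]+[Rv]-[RQ]-[vw].
\end{align*}
The pairs with positive coefficients form $K_{3,3}^-$ for $E_1$. For $E_2$, they form the prism with triangles $vPQ$ and $RSw$.

\begin{lemma}\label{example-lem}
Both $E_1$ and $E_2$ are nonnegative in every $\CAT(0)$ space. There is a six-point space $X$, strict for $\kappa=0$, on which both are negative.
\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the midpoints of $[P,R]$ and $[Q,S]$ in a $\CAT(0)$ space. Then $[vw]\leq3([vm]+[mm']+[m'w])$, and
\begin{gather*}
4[vm]\leq2[vP]+2[vR]-[PR],\qquad4[m'w]\leq2[wQ]+2[wS]-[QS],\\
4[mm']\leq[PQ]+[PS]+[RQ]+[RS]-[PR]-[QS].
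\end{gather*}
So $E_1\geq0$, and $E_2\geq E_1$ by \eqref{boxtimes}.

Both forms vanish on the strictly convex plane hexagon
\begin{gather*}
v=(-3,0),\qquad P=(-1,1),\qquad Q=(1,1),\\
w=(3,0),\qquad S=(1,-1),\qquad R=(-1,-1).
\end{gather*}
Let $\delta$ be $2$ on the pairs $PQ$ and $RS$, $-5$ on $PS$, and $0$ on the other pairs. Define $X$ by adding $\epsilon(\delta+\frac1{10})$ to the squared distances of the hexagon, where $\epsilon>0$. Then $E_1=-\epsilon/3$ and $E_2=-2\epsilon/15$.

To prove strictness, we show that for small $\epsilon$ all forms \eqref{boxtimes} on four distinct points are positive on $X$. By compactness of the set of parameters, it suffices to show that each form $B$ that vanishes on the hexagon is positive on $\delta+\frac1{10}$. Since $B$ is positive on positive constants, we only need $B(\delta)\geq0$.

Such a form belongs to a convex quadrilateral and the crossing point of its diagonals. Its coefficients are positive on the sides and negative on the diagonals. The pairs $PQ$ and $RS$ are never diagonals, and $PS$ is a side only of $vPSR$ and of its centrally symmetric image $wSPQ$. In $vPSR$, the diagonals cross at $\frac12v+\frac12S=\frac14P+\frac34R$, so $B(\delta)=-\frac58+\frac68>0$. The other quadrilateral gives the same value.
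\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main-th}]
Suppose that $G$ has the graph associated with $E_i$ as a minor. Define $f:V\to X$ by sending each of the six branch sets to the corresponding point of the space in Lemma \ref{example-lem}, and the other vertices anywhere. A $0$-majorant of $f$ would be constant on each branch set. It would give six points of a $\CAT(0)$ space on which $E_i$ is at most its value on $X$, which is impossible.

Now let $\kappa$ be arbitrary. The inequalities \eqref{two-two} for curvature $0$ are strict on $X$, so $(X,td_X)$ is $\Cycl_4(\kappa)$ for all small $t>0$, and all cycles of $G$ are then shorter than $2D_\kappa$. If $G$ were $\kappa$-majorizable, rescaling would give $t^2\kappa$-majorants of $f$. Their ultralimit as $t\to0$ would be a $0$-majorant, a contradiction.
\end{proof}

\end{document}
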